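# The Speed Threshold for Flow Time in the Wireless Gathering Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how much faster than an optimal schedule a polynomial time algorithm must transmit in order to match its flow time when gathering packets in a multi-hop wireless network. Speed 5 was known to suffice. We show that the answer is exactly 4, unless P = NP. More precisely, for interference radius $d$ let $\rho=(d+2)/\lfloor (d+1)/2\rfloor$. We give on-line algorithms that are $\rho$-speed optimal for maximum and for average flow time. For every $d\ge2$ and every speed below $\rho$, it is NP-hard to approximate either objective within $m^{1-\varepsilon}$, where $m$ is the number of packets. The same reduction shows that the known ratio $\rho$ for completion time is best possible. For $d=1$, where $\rho=3$, the lower bounds hold with $(3+\sqrt5)/2$ in place of $\rho$.

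## 1. Introduction

A basic task in a sensor network is to bring the collected data to a base station. Radios have short range, so packets must be relayed, and nearby transmissions disturb each other. When data keeps arriving, service is naturally measured by *flow time*, the time a packet spends in the network. Flow time is very hard to approximate, but the difficulty disappears if the algorithm may use faster radios than the solution it is compared with. This paper determines how much faster they must be.

**The Wireless Gathering Problem.** The input is a graph with a sink, an interference radius $d$, and $m$ packets that appear at nodes over time. The packets have to be routed to the sink without interference. We write C-WGP, F-WGP and A-WGP for the problems of minimizing the maximum completion time, the maximum flow time and the average flow time. Put
$$\gamma=d+2,\qquad \gamma_0=\lfloor (d+1)/2\rfloor,\qquad \rho=\gamma/\gamma_0 .$$
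Then $2<\rho\le4$, with $\rho=4$ for $d=2$.

**Related work.** Bermond et al. [3] introduced the problem, and proved NP-hardness and an asymptotic approximation ratio of 4 for completion time. Bonifaci, Korteweg, Marchetti-Spaccamela and Stougie [4] gave an on-line $\rho$-approximation for C-WGP. They also showed that algorithms following shortest paths cannot beat the ratio 4.

In [5] the same authors proved that F-WGP is hard to approximate within $\Omega(m^{1/3})$, and that a FIFO rule is optimal when run at speed $\rho+1\le5$. They asked whether a speed below 5 suffices, and whether C-WGP has an approximation scheme. The journal version [6] contains the strongest earlier results that we know: for both F-WGP and A-WGP, hardness $\Omega(m^{1-\varepsilon})$ at unit speed and a 5-speed optimal algorithm.

**Main results.** Let $\beta=\rho$ for $d\ge2$, and $\beta=(3+\sqrt5)/2\approx2.618$ for $d=1$.

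In Section 3 we show that the $m^{1-\varepsilon}$ hardness of F-WGP and A-WGP persists at every speed below $\beta$. We also show that C-WGP is hard to approximate within any constant below $\beta$. Both statements hold even if all packets have the same origin.

In Section 4 we give polynomial time on-line algorithms that are $\rho$-speed optimal for C-WGP, F-WGP and A-WGP.

Thus, unless P = NP, for every $d\ge2$ both the least sufficient speed and the best ratio for C-WGP equal $\rho$. Over all $d$ they equal 4, and C-WGP has no approximation scheme for any $d$. This answers the two questions above. For $d=1$ a gap between $2.618$ and $3$ remains.

## 2. Mathematical preliminaries

We use the model of [5]. The network is a connected graph with sink $s$, and the *level* of a node is its distance to $s$. Packet $j$ has an integer release date $r_j\ge0$ and an origin of level $\delta_j\ge1$. Packets are numbered so that $r_1\le\dots\le r_m$.

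A *call* $(u,v)$ moves one packet from $u$ to a neighbor $v$ in one round. Calls $(u,v)$ and $(u',v')$ *interfere* if $\operatorname{dist}(u,v')\le d$ or $\operatorname{dist}(u',v)\le d$, and are *compatible* otherwise. The calls of a round must be pairwise compatible. Packet $j$ leaves the network at the time $C_j$ when it reaches $s$, and its flow time is $F_j=C_j-r_j$.

In a *$\sigma$-speed* schedule, round $t=0,1,\dots$ occupies the time interval $[t/\sigma,(t+1)/\sigma)$. Packet $j$ is then available from round $a_j=\lceil\sigma r_j\rceil$. Costs are always compared with the unit-speed optimum. An algorithm is *$\sigma$-speed optimal* if its cost at speed $\sigma$ never exceeds that optimum.

Let $\pi_j=\min\{\delta_j,\gamma_0\}$ and $R_j=r_j+\delta_j-\pi_j$. A call is *critical* if it goes from a level $i\le\gamma_0$ to level $i-1$. The following lower bound comes from [3, 4].

**Lemma 2.1.** *Consider a unit-speed schedule with completion times $C^*_j$. Each round has at most one critical call, and packet $j$ makes at least $\pi_j$ critical calls during $[R_j,C_j^*)$. Hence every nonempty set $S$ of packets contains a packet $k$ with*
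$$\max_{i\in S}C_i^*\ \ge\ r_k+\delta_k+\sum_{i\in S\setminus\{k\}}\pi_i .$$

*Proof.* The sender of one critical call is within distance $2\gamma_0-1\le d$ of the receiver of any other. Packet $j$ needs $\delta_j-\pi_j$ rounds to reach level $\pi_j$, and must then descend through all lower levels. For the last claim, take $k\in S$ with $R_k$ minimum. ∎

## 3. Inapproximability

We reduce from the independent set problem, and write $\alpha(H)$ for the independence number of a graph $H$. By [1, 2, 9], for every fixed $\theta>0$ it is NP-hard, given $H$ and $K\le|V(H)|$, to distinguish $\alpha(H)\ge K$ from $\alpha(H)\le\theta K$. We may assume $K\ge1/\theta$, since otherwise the second case cannot occur.

**Theorem 3.1.** *Fix $d\ge1$, $1\le\sigma<\beta$ and $\varepsilon>0$. Unless P = NP, no polynomial time $\sigma$-speed algorithm approximates F-WGP or A-WGP within $m^{1-\varepsilon}$, and no polynomial time unit-speed algorithm approximates C-WGP within $\sigma$.*

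The theorem follows from a gap in throughput.

**Lemma 3.2.** *Fix $d\ge1$ and $\eta>0$. There is a constant $\kappa$ for which the following two cases are NP-hard to distinguish. The input is a network, a node $o$ at which all packets originate, and integers $K$ and $\Pi\le(\gamma_0+\eta)K$ in unary.*

- **Yes:** *For every $N$, if $K$ packets are released at each of the times $0,\Pi,\dots,(N-1)\Pi$, then some unit-speed schedule has maximum flow time at most $\kappa\Pi$.*
- **No:** *For every $q$, every schedule needs at least $(\beta\gamma_0-\eta)q$ rounds to deliver $q$ packets.*

*Proof of Theorem 3.1.* As in [5], we let a backlog build up under periodic releases. Choose $\eta$ so that
$$c=(\beta\gamma_0-\eta)/\sigma-(\gamma_0+\eta)>0,$$
and release $m=NK$ packets as in the lemma. The average release date is at most $(\gamma_0+\eta)m/2$.

In the No case, the $q$th delivery of a $\sigma$-speed schedule occurs no earlier than time $(\beta\gamma_0-\eta)q/\sigma$. The average flow time is therefore at least $cm/2$. In the Yes case, an $m^{1-\varepsilon}$-approximation for either objective has average flow time at most $\kappa\Pi m^{1-\varepsilon}$. A polynomially large $N>(2\kappa\Pi/c)^{1/\varepsilon}$ separates the two cases.

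For C-WGP, release all packets at time 0. The optimum is at most $(N+\kappa)(\gamma_0+\eta)K$ in the Yes case and at least $(\beta\gamma_0-\eta)NK$ in the No case. The ratio exceeds $\sigma$ for a large constant $N$. ∎

### 3.1 Proof of Lemma 3.2 for $d\ge2$

The network has many long lanes, which can be used in parallel if they correspond to an independent set. The connections that make lanes interfere also create shortcuts. We arrange that a packet avoiding the lanes occupies $\gamma$ rounds of its own.

**Construction.** Given $(H,K)$, put $k=\gamma_0$ and $h=\lfloor d/2\rfloor\ge1$, so that $k+h=d$. Let $L=\lceil\sqrt\theta K\rceil+2d$.

1. For each $v\in V(H)$ take a path $o,v_1,\dots,v_{2L},s$, called *lane* $v$. Its nodes have *positions* $0,\dots,2L+1$. The nodes $v_t$ with $t\le L$ form the first half of the lanes, and the other $v_t$ form the second half.
2. Whenever $u=v$ or $uv\in E(H)$, join any two distinct nodes $u_t,v_{t'}$ of the same half by a new path of length $d$, called a *bridge*. Its *centers* are its nodes at distance $h$ from an end. There is one center if $d$ is even, and there are two if $d$ is odd.
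3. If $d$ is even, make all centers a clique. If $d$ is odd, join all centers to a new node, the *hub*.
4. Add a path $s,z_1,\dots,z_k$. Join $z_k$ to all centers of bridges of the second half, and to the hub if there is one.

Let $X_1$ be the first half, and let $X_2$ be the second half together with $z_1$. Nodes outside $X_1\cup X_2\cup\{o,s\}$ are *inner*. A *detour* is a simple path of length at least 2 whose ends are not inner and whose other nodes are inner. Its ends lie in $X_1\cup X_2$.

**Proposition 3.3.**

*(a) An inner node is within distance $d$ of every node other than $o$ and $s$.*

*(b) An inner node with a neighbor in $X_2$ is within distance $d$ of $s$.*

*(c) Every detour has length at least $d$. A detour of length $d$ is a bridge or joins $z_1$ to another node of $X_2$.*

*Proof.* (a) Every node $v_t$ is an end of some bridge. For even $d$, inner nodes are within distance $h-1$ of the clique, and nodes of $X_1\cup X_2$ are within distance $h$. For odd $d$, the corresponding distances to the hub are $h$ and $h+1$.

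(b) Such a node is $z_2$, or is within distance $h-1$ of a center adjacent to $z_k$. In the latter case its distance to $s$ is at most $(h-1)+1+k=d$.

(c) A detour leaving a lane node must follow a bridge for $h$ steps to a center. Centers of different bridges are at distance at least 1 for even $d$, and at least 2 for odd $d$. So a detour between lane nodes is a bridge or is longer than $d$. A detour from $z_1$ takes $k-1$ steps to $z_k$, at least one step to reach the bridge on which it ends, and then at least $h$ steps. Its length can equal $d$ only if that bridge is in the second half. ∎

**The Yes case.** Let $I$ be an independent set of size $K$. Use phases of $\Pi=kK+2L+1-2k$ rounds, scheduled as follows.

1. For each $v\in I$ in turn, spend $k$ rounds moving a new packet from $o$ to $v_k$. In the same rounds, move the packet at $v_{2L+1-k}$, if there is one, to $s$.
2. Move the $K$ new packets simultaneously along their lanes, from position $k$ to position $2L+1-k$.

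By Proposition 3.3(c), two nodes on lanes are within distance $d$ only if they are joined by a bridge or are within distance $d$ in the union of the lanes.

In step 1, no bridge joins the two calls, and their positions differ by at least $2L+1-2k>d$. In step 2, consider a sender $u_t$ and a receiver $v_{t+1}$ on different lanes. No bridge joins them, because $I$ is independent. A path between them through $o$ or $s$ has length at least $2k+1>d$.

So the schedule is feasible, and its flow times are at most $2\Pi$. Since $K\ge1/\theta$, we have $\Pi\le(\gamma_0+O(\sqrt\theta))K$.

**The No case.** Suppose $\alpha(H)\le\theta K$. Say that a call is *heavy* if

- (i) its receiver is $s$, or
- (ii) its receiver is inner, or
- (iii) it goes from an inner node to $X_2$.

No heavy call has sender $o$ or $s$. By Proposition 3.3(a), a call of type (ii) interferes with every other heavy call, and any two calls of type (iii) interfere. By (b), calls of types (i) and (iii) interfere. Two calls of type (i) clearly interfere. Thus a round contains at most one heavy call.

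A *lane call* uses a lane edge with both ends in the same half. Compatible lane calls in one half belong to distinct lanes that are nonadjacent in $H$, because of the bridges. So a round contains at most $2\theta K$ lane calls.

We claim that every delivered packet makes at least $\gamma$ heavy calls or at least $L-1$ lane calls. Erase the cycles from its route to obtain a simple path from $o$ to $s$, and consider the detours on this path.

- If no detour starts in $X_1$, the path begins with $o,v_1,\dots,v_L$ for some $v$. It has at least $L-1$ lane calls.
- If no detour ends in $X_2$, the path ends with $v_{L+1},\dots,v_{2L},s$ for some $v$. It again has at least $L-1$ lane calls.
- If some detour goes from $X_1$ to $X_2$, it has at least $d+1$ calls by (c), and all of them are heavy.
- Otherwise there are a detour with both ends in $X_1$ and a detour with both ends in $X_2$. Together they have at least $(d-1)+d\ge d+1$ heavy calls.

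In the last two cases, the call into $s$ raises the number of heavy calls to $d+2=\gamma$. This proves the claim.

Hence the number of packets delivered in $T$ rounds is at most
$$\frac T\gamma+\frac{2\theta KT}{L-1}\le\Big(\frac1\gamma+2\sqrt\theta\Big)T .$$
Since $\beta\gamma_0=\gamma$, a small enough $\theta$ gives Lemma 3.2 with $\kappa=2$. ∎

### 3.2 Proof of Lemma 3.2 for $d=1$

For $d=1$ a bridge would be a single edge, and many such shortcuts could be used at once. We therefore use a different, recursive network. It builds on the correspondence between compatible calls and induced matchings used in [5].

**Induced matchings.** The first step is a known blow-up (see [7, 8]). Let $(H,K_0)$ be an independent set instance with $\nu$ vertices. Put
$$\Omega=V(H)\times\{1,\dots,\nu\},\qquad K=\nu K_0,\qquad L=\lceil4\theta K\rceil .$$
Let $\Gamma$ be the bipartite graph on two copies of $\Omega$ in which $(u,i)$ is joined to $(v,j)$ if $(u,i)=(v,j)$ or $uv\in E(H)$. Call edges of the first kind *identity edges*.

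If $\alpha(H)\ge K_0$, the identity edges of some set $I\subseteq\Omega$ of size $K$ form an induced matching. On the other hand, an induced matching has at most $\nu\alpha(H)$ identity edges. For each $u$, it has at most one other edge whose left end has first coordinate $u$. So if $\alpha(H)\le\theta K_0$, every induced matching has at most $\nu(\alpha(H)+1)\le L/2$ edges.

**Modules.** A *layer* is a copy of $\Omega$. Consider a graph on a sequence of layers, in which the edges between two consecutive layers form the identity matching, a copy of $\Gamma$, or a complete bipartite graph. In the last case the two layers form a *gate*. There may be further edges inside layers and between nonconsecutive layers.

Each layer has a *height* in $[0,\lambda]$. The first layer has height 0 and the last has height $\lambda$. The *gain* of a call is its increase in height, or 0 if the height does not increase. We call such a graph a *module of span $\lambda$* if its last two layers form a gate and the following hold.

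- **(M1)** Forward calls through different gates are compatible.
- **(M2)** If $\alpha(H)\le\theta K_0$, every set of compatible calls has total gain at most 1.

Since $d=1$, compatibility of two calls depends only on the subgraph induced by their ends.

**Lemma 3.4.** *For every fixed $\lambda_0<(3+\sqrt5)/2$, one can construct in polynomial time a module of span at least $\lambda_0$ with $O(1)$ gates and $O(L)$ layers. The implied constants depend only on $\lambda_0$.*

*Proof.* Given a module of span $\lambda\ge2$ and an integer $n\ge4$, we construct a module of span $(3-1/\lambda)/(1+1/n)\ge2$. Put $c=1/\lambda$.

Take copies $Z_1,\dots,Z_n$ of the given module in sequence, and replace each height $g$ in $Z_i$ by $(i-1+cg)/n$. Append the layers
$$A_1,B_1,D_1,\ \dots,\ A_L,B_L,D_L,\ U,\ W .$$
Give $A_t$ height $1+(t-1)/L$, give $B_t$ and $D_t$ height $1+t/L$, give $U$ height 2, and give $W$ height $3-c$. Call $A_t$ *high* if its height is at least $1+c$.

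Join $A_t$ to $B_t$ by $\Gamma$, and make $(U,W)$ a gate. Join all other new pairs of consecutive layers by identity matchings, whose calls have gain 0. Finally, add edges so that:

- $Q=B_1\cup\dots\cup B_L\cup U$ is a clique;
- $B_t$ is complete to $A_{t'}$ for all $t'>t$;
- $U$ is complete to every high $A_t$;
- $B_t$ is complete to $Z_i$ whenever $i>\lambda nt/L$.

None of these edges joins consecutive layers. At every depth of the recursion, a $W$-layer has neighbors only in its own $U$-layer and in $A$- and $B$-layers. This gives (M1).

Now assume $\alpha(H)\le\theta K_0$, and take a set of compatible calls of positive gain. The calls inside one copy $Z_i$ gain at most $c/n$, so the calls inside copies gain at most $c$ in total. If a node of $B_t$ takes part in a call, there is no call inside any copy joined to $B_t$. The calls inside copies then gain at most $x:=t/L$.

Let $M$ be the set of calls that are not inside a copy. They have six possible types:

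1. $Z_i\to B_t$;
2. $A_t\to B_t$;
3. $A_t\to U$, with $A_t$ high;
4. $B_t\to Q$;
5. $B_t\to A_{t'}$, with $t'>t$;
6. $U\to W$.

Types 1–4 have their receiver in the clique $Q$, and types 4–6 have their sender there. So $M$ is a single call of type 4, or uses only types 1–3, or uses only types 5 and 6.

Among types 1–3, the following pairs interfere.

- Two calls of type 1. The receiver in the earlier layer is adjacent to both senders.
- A call of type 1 into $B_t$ and a call of type 2 from $A_{t'}$. If $t'\le t$, the first sender is complete to $B_{t'}$. Otherwise $A_{t'}$ is complete to $B_t$.
- A call of type 1 into $B_t$ and a call of type 3 from $A_{t'}$. Here $t/L<c\le(t'-1)/L$, so $A_{t'}$ is complete to $B_t$.
- A call of type 3 from $A_t$ and a call of type 2 or 3 from $A_{t'}$. If $A_{t'}$ is high, it is complete to $U$. Otherwise the second call has type 2 and $t'<t$, so $A_t$ is complete to $B_{t'}$.
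- Two calls of type 2 from $A_t$ and $A_{t'}$ with $t<t'$, since $A_{t'}$ is complete to $B_t$.

Two calls of type 5 interfere, since the sender in the earlier layer is adjacent to both receivers. Two calls of type 6 interfere. Calls of types 5 and 6 interfere if the first enters a high layer.

If $M$ is nonempty, only the following possibilities remain. In the first row we use that the sender has height at least $(i-1)/n>\lambda x-1/n\ge2x-1/n$.

| $M$ | gain of $M$ at most | gain inside copies at most |
|---|---|---|
| one call of type 1 | $1-x+1/n$ | $x$ |
| an induced matching in one copy of $\Gamma$ | $1/2$ | $c\le1/2$ |
| one call of type 3 or 6 | $1-c$ | $c$ |
| one call of type 4 or 5 | $1-x$ | $x$ |
| one call each of types 5 and 6 | $(c-x)+(1-c)$ | $x$ |

The total gain is always at most $1+1/n$. Dividing all heights by $1+1/n$ gives (M2).

To start the recursion, omit the copies $Z_i$, take $c=0$, and lower all heights by 1. Type 1 does not occur, so the same analysis gives a module of span 2 without rescaling. The iterates of $\lambda\mapsto3-1/\lambda$ starting from 2 converge to $(3+\sqrt5)/2$. A constant number of steps with a large constant $n$ therefore suffices. ∎

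**The network.** Take a module of span $\lambda\ge\beta-\eta$. Prepend a layer, joined to the first layer by the identity matching, and a node $o$ adjacent to the whole new layer. Both get height 0, and we regard them as one more gate. Delete all nodes of the last layer except one, which is the sink $s$. Properties (M1) and (M2) are preserved.

In the No case, each delivered packet gains at least $\lambda$ and each round gains at most 1. So $q$ packets need at least $\lambda q$ rounds.

In the Yes case, each group of $K$ packets travels on the copies of $I$, one packet for each element. A phase begins with at most one group waiting at each gate. In the first $K$ rounds, all gates simultaneously forward their groups, one packet per round. This is feasible by (M1). Then the groups take turns to advance to the next gate, each moving one layer per round along the identity edges of $I$.

A phase takes $\Pi=K+O(L)=(1+O(\theta))K$ rounds. A group is delivered within $\kappa$ phases, where $\kappa$ is the number of gates. A small enough $\theta$ completes the proof of Lemma 3.2. ∎

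## 4. Approximation Algorithms

In this section $\sigma\ge\rho$. Our algorithms schedule the packets as jobs on a virtual single machine, and move a packet only when this is necessary to keep up with the machine. The machine's time is counted in rounds of the $\sigma$-speed schedule.

### 4.1 From machine schedules to calls

Put $p_j=\min\{\delta_j,\gamma\}$ and $x_j=\delta_j-p_j$. Packet $j$ makes $x_j$ calls to approach the sink, and occupies the machine during its last $p_j$ calls. Note that
$$p_j\le\sigma\pi_j. \tag{1}$$

A packet is *active* from round $a_j$ until it is delivered. Let $\ell_j(t)$ be its level at the start of round $t$. A *plan* for round $t$ gives each active packet an integer *target* $c_j\ge t+\ell_j(t)$, such that the intervals $[c_j-\min\{\ell_j(t),\gamma\},\,c_j)$ are pairwise disjoint. To *execute* the plan is to send each packet with $c_j=t+\ell_j(t)$ one level down. Afterwards $c_j\ge t+1+\ell_j(t+1)$ holds for all packets in the plan.

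**Lemma 4.1.** *The calls made in executing a plan are compatible.*

*Proof.* Suppose $i$ and $j$ are sent and $c_i<c_j$. Then $\ell_j-\ell_i=c_j-c_i\ge\min\{\ell_j,\gamma\}$. As $\ell_i\ge1$, this forces $\ell_j-\ell_i\ge d+2$. So the level of each sender differs from that of the other receiver by more than $d$. ∎

### 4.2 A resource augmentation bound for F-WGP

Older packets get priority, but a distant old packet should not keep the machine idle. The algorithm maintains a *timetable*, which gives each packet released so far an interval $[S_j,S_j+p_j)$. A round is *busy* if it lies in one of these intervals, and *idle* otherwise.

**Algorithm 1 (Planned FIFO).** In each round $t$, compute a timetable $P_t$ and act on it as follows.

1. Keep the intervals of $P_{t-1}$ that start before $t$.
2. Give every other active packet the *ready time* $e_j(t)=t+\ell_j(t)-p_j$.
3. Schedule these packets from time $t$ on, without preemption. Whenever the machine is free and some unscheduled packet is ready, start the ready packet of smallest index.
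4. Execute the plan with targets $c_j=S_j+p_j$.

A packet scheduled in step 3 is sent exactly when $e_j(t)=S_j$. By induction, its level is at least $p_j$ until its interval starts and equals $p_j$ at that moment. It is then sent in every round of its interval. So the targets do form a plan, and each packet is delivered at the end of its final interval.

Replanning can postpone a packet many times. The next lemma bounds the total effect.

**Lemma 4.2.** *In the final timetable, every packet $k$ satisfies the following.*

*(a) No round in $[a_k+x_k,\,S_k)$ is idle.*

*(b) No packet $i>k$ starts in $[a_k+2x_k,\,S_k)$.*

*Proof.* Write $S_j^t$ for the start of $j$ in $P_t$. We pass from $P_t$ to $P_{t+1}$ in two steps.

First update the ready times of the packets with $S_j^t>t$. The ready time stays the same if $e_j(t)=S_j^t$, and grows by 1 otherwise. Thus
$$e_j(t)\le e_j(t+1)\le S_j^t. \tag{2}$$
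This does not change the timetable. At each decision, the packet chosen before is still ready and has no new competitor.

Next add the newly released packets, whose indices exceed all earlier ones. We use two facts.

- (i) The timetable is unchanged before the first round $\tau\ge t+1$ that is idle in $P_t$. Until then, an older packet is ready at every decision.
- (ii) Busy rounds stay busy. Indeed, the amount $w(\tau)$ of ready, unfinished work satisfies
$$w(\tau+1)=\max\{w(\tau)-1,0\}+(\text{work that becomes ready at }\tau+1).$$
Round $\tau$ is busy exactly when $w(\tau)>0$, and adding packets cannot decrease $w$.

Let $u=a_k+x_k=e_k(a_k)$. We show by induction on $t\ge a_k$ that all of $[u,S_k^t)$ is busy in $P_t$. For $t=a_k$ this follows from step 3. In $P_{t+1}$, the interval $[u,S_k^t)$ is still busy by (ii). If $k$ is scheduled again, $[e_k(t+1),S_k^{t+1})$ is busy by step 3. By (2), these two intervals cover $[u,S_k^{t+1})$. This proves (a).

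Ready times never decrease, so $k$ does not start before $u$. In $P_u$ it is therefore scheduled by step 3, with ready time $e_k(u)\le u+x_k=a_k+2x_k$. Hence (b) holds in $P_u$. But $P_u$ has no idle round from $u$ until the end of $k$. By (i), this part of the timetable never changes again. ∎

**Theorem 4.3.** *Let $\sigma\ge\rho$, and let $C_i^*$ be the completion times of any unit-speed schedule. At speed $\sigma$, Planned FIFO delivers every packet $j$ at a time*
$$C_j\le\max_{i\le j}C_i^* .$$

*Proof.* In the final timetable, let $t_0$ be the smallest time such that $[t_0,S_j+p_j)$ is covered by intervals of packets with index at most $j$. Let $S$ be the set of these packets. We claim that every $k\in S$ satisfies
$$t_0+p_k\le a_k+2\delta_k-1. \tag{3}$$

If $t_0=0$ or round $t_0-1$ is idle, Lemma 4.2(a) gives $t_0\le a_k+x_k$. Then $t_0+p_k\le a_k+\delta_k$, which implies (3).

Otherwise some packet $i>j$ ends at $t_0$. By Lemma 4.2(b),
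$$a_k\le a_i\le S_i\le a_k+2x_k-1 .$$
In particular $x_k>0$, so $p_k=\gamma\ge p_i$. Therefore $t_0+p_k=S_i+p_i+p_k\le a_k+2x_k+2p_k-1$, which is (3).

Now take the packet $k\in S$ given by Lemma 2.1. Using (3), (1), $a_k-1<\sigma r_k$ and $\sigma\ge2$, we get
$$\sigma C_j=t_0+\sum_{i\in S}p_i\le\sigma\Big(r_k+\delta_k+\sum_{i\in S\setminus\{k\}}\pi_i\Big)\le\sigma\max_{i\le j}C_i^*. \qquad ∎$$

**Corollary 4.4.** *Planned FIFO is a polynomial time on-line algorithm that is $\sigma$-speed optimal for C-WGP and F-WGP for all $\sigma\ge\rho$. In particular, it is 4-speed optimal for every $d$.*

*Proof.* The claim for C-WGP is immediate. Since $r_i\le r_j$ for $i\le j$, we also have $F_j\le\max_{i\le j}(C_i^*-r_i)$.

By Lemma 4.2(a), a round with an active packet is busy or lies in some interval $[a_j,a_j+x_j)$. There are at most $\sum_j\delta_j$ such rounds, and all other rounds can be skipped. ∎

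### 4.3 A resource augmentation bound for A-WGP

For average flow time we follow the shortest remaining processing time rule (SRPT), which also underlies the algorithm in [6]. On one machine with release dates and preemption, SRPT minimizes the sum of completion times [10]. We show that the network can reproduce SRPT exactly.

Put $e_j=a_j+x_j$, and give each packet a counter $q_j$, initially $p_j$.

**Algorithm 2 (Planned SRPT).** In each round $t$:

1. Sort the active packets lexicographically by $(q_j,e_j,j)$.
2. In this order set $c_j=\max\{c,e_j\}+q_j$, where $c$ is the preceding target, or $c=t$ for the first packet.
3. Execute this plan. If the first packet has $e_j\le t$, decrease its counter by 1.

**Lemma 4.5.** *The targets form a plan in every round. Each packet is delivered exactly when SRPT completes it on the machine with release dates $e_j$ and processing times $p_j$.*

*Proof.* We show by induction on $t$ that all active packets satisfy
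$$c_j\ge t+\ell_j(t)\quad\text{and}\quad q_j\ge\min\{\ell_j(t),\gamma\}. \tag{4}$$
The intervals $[c_j-q_j,c_j)$ are disjoint, so (4) implies that the targets form a plan. A new packet satisfies (4), because $c_j\ge e_j+p_j=a_j+\delta_j$.

Suppose (4) holds in round $t$. If $q_j$ is decreased, then $c_j=t+q_j$, so $\ell_j(t+1)\le q_j-1$. This preserves the second inequality. It also shows that a packet is delivered when its counter reaches 0. Conversely, a packet delivered in round $t$ has $c_j=t+1$, so it is first in the order and its counter reaches 0.

Only the counter of the first packet can change, so the order of the active packets is preserved. Without new packets, the targets in round $t+1$ would therefore equal those in round $t$. Inserting new packets can only increase them. This preserves the first inequality.

Finally, an active packet with $e_j>t$ has $x_j>0$ and $q_j=\gamma$. It comes after every active packet with $e_i\le t$. So the counters evolve as the remaining processing times of SRPT. ∎

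**Theorem 4.6.** *Planned SRPT is a polynomial time on-line algorithm that is $\sigma$-speed optimal for A-WGP for all $\sigma\ge\rho$.*

*Proof.* Take an optimal unit-speed schedule. Whenever packet $j$ makes a critical call in round $\tau$, reserve the machine for $j$ during $[\sigma\tau,\sigma(\tau+1))$. By Lemma 2.1, the reservations are disjoint, and $j$ gets at least $\sigma\pi_j$ time within $[\sigma R_j,\sigma C_j^*)$. We check that at least $p_j$ of this time comes after $e_j$.

- If $\delta_j>\gamma_0$, then $\sigma R_j\ge\sigma r_j+2(\delta_j-\gamma_0)\ge\sigma r_j+1+x_j>e_j$, and (1) applies.
- If $\delta_j\le\gamma_0$, then $e_j<\sigma R_j+1$. The reserved time after $e_j$ is at least $\sigma\delta_j-1\ge\delta_j=p_j$.

So some preemptive machine schedule completes every job $j$ by $\sigma C_j^*$. By Lemma 4.5 and the optimality of SRPT, $\sum_j\sigma C_j\le\sum_j\sigma C_j^*$. Dividing by $\sigma$ and subtracting the release dates proves optimality. As before, at most $\sum_j\delta_j$ rounds have an active packet, so the running time is polynomial. ∎

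## 5. Conclusion

For every interference radius $d\ge2$, flow time in wireless gathering has a sharp threshold at speed $\rho$. At that speed, on-line algorithms using shortest paths match the optimum. At any lower speed, even off-line algorithms with arbitrary routing cannot achieve ratio $m^{1-\varepsilon}$ in polynomial time, unless P = NP.

We have not determined the threshold for $d=1$. Unless P = NP, both the least sufficient speed and the best ratio for C-WGP lie between $(3+\sqrt5)/2$ and $3$.

Our algorithms use a central timetable, whereas the FIFO rule of [5] needs only local information. It remains open whether a local algorithm can be $\rho$-speed optimal for every $d$.
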